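\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Prob}{\mathbf{Pr}}

\title[Large sets avoiding an order type]{On the largest subsets of a grid or a random sample that avoid a given order type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ex(N,B)$ be the size of the largest subset of the $N\times N$ grid containing no copy of the order type $B$. Han, Kohayakawa, Sales and Stagni proved that $\ex(N,B)\le N^{2-\eta}$ for some $\eta=\eta(B)>0$. We show that no improvement holds uniformly in $B$. The saving $\eta$ is $2^{-\Theta(k)}$ for the worst order types of $k$ points, and $k^{-1+o(1)}$ for the order type of $k$ random points. The same orders govern the probability that a random sample avoids $B$, and the size of its largest subset that does so. For order types with the Erd\H{o}s--Hajnal property we reduce the known bound $N^{3/2+o(1)}$ to $N(\log N)^{O(1)}$.
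\end{abstract}

\maketitle

\section{Introduction}

This paper is about how large a planar point set can be when it must lie in a grid, or in a random sample, and must avoid a fixed order type. The corresponding questions for permutations have answers whose orders of growth do not depend on the pattern avoided. We begin with the definitions, and then recall what is known in the two settings.

For points $p,q,r\in\R^2$ write $[p,q,r]=\det(q-p,r-p)$. The sign of this number is the {\em orientation\/} of the triple. A set is in {\em general position\/} if no three of its points are collinear, and a {\em pattern\/} is a finite set of at least three points in general position. A {\em copy\/} of a pattern $B$ is the image of a map $f\colon B\to\R^2$ that preserves the orientation of every triple. In the language of Goodman and Pollack \cite{GP}, it is a set with the same {\em order type\/} as $B$. A set is {\em $B$-free\/} if it contains no copy of $B$. It is allowed to contain collinear triples.

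Let $\ex(N,B)$ be the greatest size of a $B$-free subset of $\{0,\ldots,N-1\}^2$. Let $U_n$ consist of $n$ independent uniform points of the unit square. We write $p_n(B)$ for the probability that $U_n$ is $B$-free, and $L_B(U_n)$ for the greatest size of a $B$-free subset of $U_n$.

Marcus and Tardos \cite{MT} proved that a subset of the grid avoiding a fixed permutation has $O(N)$ points. By an argument of Klazar \cite{Klazar}, a random permutation of length $n$ then avoids it with probability at most $n^{-n+o(n)}$, and the longest avoiding subsequence has expected length $O(\sqrt n)$ \cite{Albert}. Goaoc and Welzl \cite{GW} drew attention to the analogy with order types, and Eppstein's book \cite{Eppstein} treats forbidden configurations in general.

One family of patterns has received special attention. A pattern $B$ has the {\em Erd\H{o}s--Hajnal property\/} if, for some $\varepsilon>0$, every $B$-free set of $n$ points in general position has at least $n^{\varepsilon}$ points in convex position. These patterns were studied by K\'arolyi and Solymosi \cite{KS} and by K\'arolyi and T\'oth \cite{KT}. The following bounds are from \cite{HKSS2}.

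\begin{theorem*}[Han, Kohayakawa, Sales and Stagni]
For every pattern $B$ there is an $\eta>0$ such that $\ex(N,B)\le N^{2-\eta}$ for all large $N$. If $B$ has the Erd\H{o}s--Hajnal property then $\ex(N,B)\le N^{3/2+o(1)}$, and if $B$ is in convex position then $\ex(N,B)=O(N)$.
\end{theorem*}

The same authors used the container method to bound $p_n(B)$ in \cite{HKSS1}. In the other direction, one row of the grid shows that $\ex(N,B)\ge N$, and we know of no earlier superlinear lower bound for any pattern. This leaves the following problem.
\begin{quote}
{\em Is $\ex(N,B)$ always close to linear, as it is for permutations? If not, how near to $2$ can its exponent be for a pattern of $k$ points?}
\end{quote}

We answer both questions. Theorem \ref{THM:Worst} gives patterns of $k$ points with
\[
\ex(N,B)\ge N^{2-2^{-ck}},
\]
which is best possible apart from the constant $c$. Theorem \ref{THM:Random} shows that nearly quadratic growth is also the typical behaviour: for the pattern formed by $k$ random points, the exponent is $2-k^{-1+o(1)}$. Both theorems come with matching statements about $p_n(B)$ and $L_B(U_n)$. Finally, Theorem \ref{THM:EH} shows that for patterns with the Erd\H{o}s--Hajnal property the exponent is $1$.

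All our $B$-free sets are subsets of unions of horizontal lines, placed at the heights of a Cantor set. The work lies in showing that the orientations of $B$ force the heights of every copy to contain something that the Cantor set lacks. Rigidity of this kind is known for grids, through Ne\v{s}et\v{r}il and Valtr \cite{NV} and B\'ar\'any, P\'or and Valtr \cite{BPV}, and for measures, through Goaoc, Hubard, de Joannis de Verclos, Sereni and Volec \cite{GHJSV}. To get the correct orders we need it with doubly exponential accuracy for specially built patterns, and with accuracy $O(\log k/k)$ for random ones.

\section{Avoidance in grids and in random samples}
\label{SEC:General}

It is convenient to treat the three quantities together. Define $\alpha_n$, $\beta_n$ and $\gamma_n$ by
\[
\ex(n,B)=n^{2-\alpha_n},\qquad \E L_B(U_n)=n^{1-\beta_n},\qquad p_n(B)=n^{-\gamma_n n},
\]
with $\gamma_n=\infty$ if $p_n(B)=0$, and put
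\[
\eta^-(B)=\liminf_{n\to\infty}\min(\alpha_n,\beta_n,\gamma_n),\qquad
\eta^+(B)=\limsup_{n\to\infty}\max(\alpha_n,\beta_n,\gamma_n).
\]
Thus $\eta^+(B)$ is small when $B$ is easy to avoid in all three senses. Logarithms are natural unless a base is shown.

Divide the unit square into $m^2$ equal closed cells. Call a pattern $B$ of $k$ points {\em $m$-robust\/} if there are $k$ cells such that every choice of one point from each is a copy of $B$. Moving three points within the unit square, by at most $1/m$ in each coordinate, changes $[p,q,r]$ by at most $6/m$. Therefore
\begin{equation}
\label{eq:robust}
B\subseteq[0,1]^2 \text{ is $m$-robust if } |[p,q,r]|>6/m \text{ for all its triples.}
\end{equation}

Our first proposition is a form of the upper bounds of \cite{HKSS1,HKSS2}. We include a proof because we need the dependence on $k$ and $m$. Its last step is the first moment argument used for permutation classes in \cite{Albert}.

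\begin{proposition}
\label{PROP:Upper}
If $B$ has $k$ points and is $m$-robust, then
\[
\eta^-(B)\ge\frac{1}{16k\log(2m)}.
\]
\end{proposition}

\begin{proof}
Put $M=2m$, $\eta=1/(8k\log M)$ and $D=M^{2(1-\eta)}=M^2e^{-1/(4k)}$. Note that $D\ge2$ and $M^2\le2D$. Let $X$ be $B$-free, and divide any square into $M^2$ equal half-open cells. The arrangement of $k$ cells witnessing robustness can be translated into this subdivision in $m^2$ ways. Each translate includes a cell missing $X$, and each cell belongs to at most $k$ translates. So $X$ meets at most $M^2-m^2/k\le D$ cells, and after $j$ rounds of subdivision it meets at most $D^j$.

Taking $M^{j-1}<N\le M^j$ gives $\ex(N,B)\le DN^{2-2\eta}$.

Now start from the unit square, and choose $j$ with $D^j\le n<D^{j+1}$. Describe the occupied cells one round at a time. The number of possibilities for the occupied cells of round $j$ is at most
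\[
2^{M^2(1+D+\cdots+D^{j-1})}\le2^{4D^j}\le16^n.
\]
In each case their total area is at most $(D/M^2)^j\le D^{-j\eta}\le(D/n)^{\eta}$. Hence $p_n(B)\le16^n(D/n)^{\eta n}$. Finally,
\[
\Prob\left(L_B(U_n)\ge r\right)\le\binom nr p_r(B)\le\left(\frac{16eD^{\eta}n}{r^{1+\eta}}\right)^r,
\]
so $\E L_B(U_n)=O(n^{1/(1+\eta)})$. The limits inferior of $\alpha_n$, $\gamma_n$ and $\beta_n$ are thus at least $2\eta$, $\eta$ and $\eta/(1+\eta)\ge\eta/2$ respectively.
\end{proof}

The second coordinate of a point is its {\em height}. A {\em selection\/} from a set $K\subseteq\Z$ is a set of reals obtained by taking at most one number from each interval $[a,a+\frac14]$ with $a\in K$. We say that $K$ {\em excludes\/} $B$ if $\R\times Y$ is $B$-free for every selection $Y$ from $K$.

\begin{proposition}
\label{PROP:Lower}
Let $0<\eta\le1/2$ and $c>0$. Suppose that for every large $N$ some set $K\subseteq\{0,\ldots,N-1\}$ with $|K|\ge cN^{1-\eta}$ excludes $B$. Then $\eta^+(B)\le2\eta$.
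\end{proposition}

\begin{proof}
The set $\{0,\ldots,N-1\}\times K$ is $B$-free, so $\ex(N,B)\ge cN^{2-\eta}$.

For $a\in K$ consider the strip $[0,1]\times[a/N,(a+\frac14)/N]$, of area $1/(4N)$. A set consisting of at most one point from each strip is $B$-free. When $N=n$, each strip meets $U_n$ with probability at least $1-e^{-1/4}$. This gives $\E L_B(U_n)\ge(1-e^{-1/4})cn^{1-\eta}$. When $N=\lceil(n/c)^{1/(1-\eta)}\rceil$ there are at least $n$ strips, and so
\[
p_n(B)\ge\frac{n!}{(4N)^n}=n^{-\eta n/(1-\eta)}e^{-O(n)}.
\]
Since $\eta/(1-\eta)\le2\eta$, the result follows.
\end{proof}

\section{The most easily avoided patterns}
\label{SEC:Worst}

A projective map has the form $T=(u/w,v/w)$, where $u$, $v$ and $w$ are linearly independent affine functions. We call $w$ its {\em denominator}. There is a constant $\kappa\ne0$ such that
\begin{equation}
\label{eq:det}
[Tp,Tq,Tr]=\frac{\kappa\,[p,q,r]}{w(p)w(q)w(r)}.
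\end{equation}
If the three functions are scaled so that $w(o)=1$ at some point $o$, then the height $\psi=v/w$ satisfies
\begin{equation}
\label{eq:height}
\psi(z)-\psi(o)=\frac{\ell(z-o)}{w(z)}
\end{equation}
for a nonzero linear function $\ell$.

Fix the projective map
\[
\Phi(x,y)=\left(\frac14,\frac14\right)+\frac{(x,y)}{2(1+x+y)}.
\]
It takes the closed positive quadrant, with its points at infinity, onto a closed triangle $\Delta$ inside the open unit square. It takes $(1,1)$ to the centroid of $\Delta$. A {\em construction\/} is a sequence $p_1,\ldots,p_s$ of distinct points of $\Delta$ with two properties. The first four terms are the vertices and the centroid, and each later term is the intersection of two distinct lines spanned by earlier terms. Two constructions can be combined by concatenating them and deleting repetitions. The next lemma is von Staudt's classical calculus.

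\begin{lemma}
\label{LEM:Arithmetic}
Suppose that $x$ and $y$ can be obtained from $1$ by $t\ge1$ additions, multiplications and divisions. Then $\Phi(x,y)$ belongs to a construction of length $O(t)$. In particular, every interior point of $\Delta$ with rational coordinates belongs to a construction.
\end{lemma}

\begin{proof}
Work in the quadrant. We start with the origin, the point $(1,1)$, and the points at infinity on the two axes. So we have both axes, the diagonal and its point at infinity. We can draw the line of slope $0$, $1$ or $\infty$ through any finite point already found. With these lines we can pass from $(x,y)$ to $(x,0)$ and $(y,0)$, and back, in a bounded number of steps.

The line of slope $1$ through $(x,0)$ meets the horizontal line at height $y$ in $(x+y,y)$. The line from the origin to $(1,y)$ meets the vertical line through $(x,0)$ in $(x,xy)$. The line from the origin to $(x,y)$ meets the vertical line through $(1,0)$ in $(1,y/x)$. Each operation therefore costs a bounded number of points, all in the closed quadrant.
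\end{proof}

A construction is full of collinear triples, so it is not a pattern. We replace each of its points by a small cluster. This device is standard in the study of realization spaces; see Goodman, Pollack and Sturmfels \cite{GPS} and Shor \cite{Shor}. The form we need also locates the remaining points of the pattern.

\begin{lemma}
\label{LEM:Forcing}
Let $p_1,\ldots,p_s$ be a construction and let $\varepsilon>0$. There are $4s$ open discs in the unit square with the following property. Let $X$ be a pattern meeting every disc, and let $f\colon X\to\R^2$ preserve orientations. Then there is a projective map $T$, with positive denominator on $\Delta$ and preserving orientations there, such that $f(x)\in T(\Theta)$ whenever $\Theta$ is a triangle with vertices among the $p_i$, and $x\in X$ lies in $\Theta$ at distance at least $\varepsilon$ from its boundary.
\end{lemma}

\begin{proof}
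Choose $\delta_s<1/4$ so small that moving each $p_i$ by at most $\delta_s$ changes neither the sign of any nonzero $[p_a,p_b,p_c]$, nor the sign of $[p_a,p_b,x]$ for any $x\in\Delta$ at distance at least $\varepsilon$ from the line $p_ap_b$.

Now let $i$ run from $s$ down to $1$, and choose four discs within distance $\delta_i$ of $p_i$. If $i\ge5$, let $p_ap_b$ and $p_cp_d$ be the lines defining $p_i$, and choose the discs so that their closures lie one in each of the four open sectors between these lines. Then take $\delta_{i-1}\le\delta_i$ so small that the signs of $[p_a,p_b,\cdot\,]$ and $[p_c,p_d,\cdot\,]$ on the discs are unchanged when $p_a,p_b,p_c,p_d$ move by at most $\delta_{i-1}$. If $i\le4$, any discs will do, and we keep the same radius.

Given $X$ and $f$, let $Q_i$ consist of one point of $X$ from each of the four discs at $p_i$. The bracket is affine in each argument. So if it has a constant sign on a product of three subsets of $X$, it has that sign on the product of the convex hulls of their images.

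We choose points $p_i'\in\conv f(Q_i)$ in turn, arbitrarily for $i\le4$. For $i\ge5$, the affine map
\[
z\mapsto\left([p_a',p_b',z],\,[p_c',p_d',z]\right)
\]
takes the four points of $f(Q_i)$ into the four open quadrants. It is therefore nonsingular, and it vanishes at a point of $\conv f(Q_i)$. We take this point as $p_i'$. It is the intersection of the distinct lines $p_a'p_b'$ and $p_c'p_d'$.

By the choice of $\delta_s$, the map $p_i\mapsto p_i'$ preserves the orientation of every non-collinear triple. Let $T$ be the projective map with $Tp_i=p_i'$ for $i\le4$. By induction $Tp_i=p_i'$ for all $i$, so its denominator $w$ vanishes at none of the $p_i$. By (\ref{eq:det}), the product of the values of $w$ on a non-collinear triple has the sign of $\kappa$. Any two points lie on at most five of the six lines spanned by $p_1,\ldots,p_4$. Using the two points that span a remaining line, we see that $w(p_i)$ and $w(p_j)$ have the same sign for all $i$ and $j$. We may therefore assume that $w>0$ on $\Delta$, and then $\kappa>0$.

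Finally, let $\Theta=p_ap_bp_c$ and $x$ be as in the statement. The signs of $[p_a',p_b',f(x)]$, $[p_a,p_b,x]$, $[p_a,p_b,p_c]$ and $[p_a',p_b',p_c']$ agree, and likewise for the other two sides. So $f(x)$ lies in the triangle $p_a'p_b'p_c'=T(\Theta)$.
\end{proof}

Say that reals $y_{-1},y_0,y_1$ form an {\em $\varepsilon$-progression\/} if $y_{-1}\ne y_1$ and
\[
|y_{-1}-2y_0+y_1|\le\varepsilon|y_1-y_{-1}|.
\]
Large sets without such triples come from using a progression-free set as a set of digits, as in the work of Fraser, Shmerkin and Yavicoli \cite{FSY} and of R\"odl and Sales \cite{RS}. We use Behrend's theorem \cite{Behrend}: the set $\{0,\ldots,q-1\}$ has a subset of size $qe^{-O(\sqrt{\log q})}$ with no non-constant arithmetic progression of three terms.

\begin{theorem}
\label{THM:Worst}
There are absolute constants $c,C>0$ such that, for all sufficiently large $k$, every pattern $B$ of $k$ points has $\eta^-(B)\ge2^{-Ck}$, and some pattern $B$ of $k$ points has $\eta^+(B)\le2^{-ck}$.
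\end{theorem}

\begin{proof}
Goodman, Pollack and Sturmfels \cite{GPS} proved that every pattern of $k$ points has a copy with integer coordinates of size at most $2^{2^{O(k)}}$. Scaling this copy into the unit square and applying (\ref{eq:robust}), we see that the pattern is $m$-robust with $\log m\le2^{O(k)}$. Proposition \ref{PROP:Upper} gives the first assertion.

For the second, let $t$ be large and put $\rho=2^{-2^t}$. This number is obtained from $1/2$ by squaring $t$ times. Let $e_1,e_2$ be the standard unit vectors and let $o=(1+\rho,1+\rho)$. For each of the five points $z=o$, $o\pm\rho e_1$, $o\pm\rho e_2$, let $\Theta_z$ be the triangle with vertices $z$, $z+\rho^2e_1$ and $z+\rho^2e_2$. By Lemma \ref{LEM:Arithmetic}, one construction of length $O(t)$ contains the vertices of all five triangles $\Phi(\Theta_z)$. Apply Lemma \ref{LEM:Forcing}, with $\varepsilon$ smaller than their inradii. Let $B$ consist of one point from each disc and one point from each $\Phi(\Theta_z)$, the latter at distance more than $\varepsilon$ from the boundary. All these points are chosen from open sets, so we can put them in general position. Then $|B|=O(t)$.

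We claim that the heights of every copy of $B$ include a $36\rho$-progression. By Lemma \ref{LEM:Forcing}, they include a value of $\psi$ on each $\Theta_z$, where $\psi$ is the height of a projective map $T\circ\Phi$ whose denominator $w$ is positive on the quadrant. Write $\psi$ as in (\ref{eq:height}). Since $w(o)=1$ and $w>0$ on the unit disc about $o$, we have $|\nabla w|\le1$. An invertible affine change of the heights does not affect the claim, and the five triangles are symmetric in the two coordinates. So we may assume that $\psi(o)=0$, $\ell(e_1)=1$ and $|\ell(e_2)|\le1$.

For $i\in\{-1,0,1\}$ and $z\in\Theta_{o+i\rho e_1}$ we now have
\[
|\ell(z-o)-i\rho|\le\rho^2,\qquad |w(z)-1|\le2\rho,
\]
and hence $|\psi(z)-i\rho|\le9\rho^2$. The three corresponding heights $y_i$ satisfy $|y_{-1}-2y_0+y_1|\le36\rho^2$ and $|y_1-y_{-1}|\ge\rho$. This proves the claim.

Let $q=\lfloor1/(72\rho)\rfloor$ and let $S\subseteq\{0,\ldots,q-1\}$ be Behrend's set. Put $b=4q$, and let $K$ be the set of integers in $[0,b^h)$ whose $h$ digits in base $b$ all have the form $4s$ with $s\in S$. Take $y_{-1}\ne y_1$ and $y_0$ in a selection from $K$. Their integer parts are not all equal. Let $j$ be the highest position at which the digits are not all equal. For a common constant $A$ we can write
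\[
y_i=A+b^j(4s_i+\theta_i),\qquad s_i\in S,\quad 0\le\theta_i<1.
\]
The $s_i$ are not all equal, so $s_{-1}-2s_0+s_1$ is a nonzero integer. Thus $|y_{-1}-2y_0+y_1|\ge2b^j$, whereas $|y_1-y_{-1}|<b^{j+1}$. Since $2/b\ge36\rho$, these three numbers are not a $36\rho$-progression. So $K$ excludes $B$.

We have $|K|=|S|^h=(b^h)^{1-\eta}$ with $\eta=O(1/\sqrt{\log q})=O(2^{-t/2})$. Given $N$, choose $h$ with $b^h\le N<b^{h+1}$. Proposition \ref{PROP:Lower} yields $\eta^+(B)=O(2^{-t/2})$. Adding points to $B$ can only enlarge the family of $B$-free sets. We may therefore take $t$ to be a small constant multiple of $k$, rounded down, and enlarge $B$ to exactly $k$ points.
\end{proof}

\section{Random patterns}
\label{SEC:Random}

Lemma \ref{LEM:Forcing} will show that every copy of a large random pattern is, on a fixed disc, close to a projective image of that pattern. The next lemma improves ``close'' until the error is comparable with the width of the widest long empty rectangle.

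Fix a closed disc $\Omega$, with centre $o$ and radius $R$, in the interior of $\Delta$. A pattern $X\subseteq\Omega$ is {\em $(\tau,\delta)$-rich\/} if it meets the interior of every $\tau\times\delta$ rectangle contained in $\Omega$, whatever the direction of its sides. The {\em displacement\/} of a map $g\colon X\to\R^2$ is $\max_{x\in X}|g(x)-x|$.

\begin{lemma}
\label{LEM:Halving}
There are constants $\tau,\lambda_0,C_0>0$ with the following property. Let $X$ be $(\tau,\delta)$-rich, and let $g\colon X\to\R^2$ preserve orientations and have displacement $\lambda$, where $C_0\delta\le\lambda\le\lambda_0$. Then there is a projective map $S$, with positive denominator on $g(X)$, such that $S\circ g$ preserves orientations and has displacement at most $\lambda/2$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $j$ there is a counterexample $X_j$, $g_j$ in which $X_j$ is $(1/j,\delta_j)$-rich and the displacement $\lambda_j$ satisfies $j\delta_j\le\lambda_j\le1/j$. Put $F_j(x)=(g_j(x)-x)/\lambda_j$, so that $|F_j|\le1$. After passing to a subsequence, the graphs of the $F_j$ converge in the Hausdorff metric to a compact set $\Gamma\subseteq\Omega\times\R^2$. By richness, $\Gamma$ projects onto all of $\Omega$.

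Let $(p,u),(q,v)\in\Gamma$ with $p\ne q$, and let $\nu$ be the unit normal pointing to the left of the line from $p$ to $q$. We claim that, whenever $r=(1-t)p+tq$ is an interior point of $\Omega$, there are $(r,z^+),(r,z^-)\in\Gamma$ with
\begin{equation}
\label{eq:sandwich}
\nu\cdot z^-\le\nu\cdot\left((1-t)u+tv\right)\le\nu\cdot z^+.
\end{equation}
To see this, choose $p_j,q_j\in X_j$ with $(p_j,F_j(p_j))\to(p,u)$ and $(q_j,F_j(q_j))\to(q,v)$. Apply richness to a rectangle with a long side on the line $p_jq_j$. We obtain a point $r_j\in X_j$, strictly to the left of that line, with
\[
r_j=(1-t_j)p_j+t_jq_j+O(\delta_j),\qquad t_j\to t.
\]
Since $g_j$ preserves orientations, the vector
\begin{multline*}
g_j(r_j)-(1-t_j)g_j(p_j)-t_jg_j(q_j)\\
=\lambda_j\left(F_j(r_j)-(1-t_j)F_j(p_j)-t_jF_j(q_j)\right)+O(\delta_j)
\end{multline*}
has positive inner product with the left unit normal to the line from $g_j(p_j)$ to $g_j(q_j)$. That normal tends to $\nu$. Divide by $\lambda_j$, and pass to a subsequence along which $F_j(r_j)$ converges. This gives $z^+$, and a rectangle on the other side gives $z^-$.

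The middle term of (\ref{eq:sandwich}) therefore has absolute value at most $1$, so $|t|\,|\nu\cdot(v-u)|\le2$. If the chord of $\Omega$ through $p$ and $q$ has length $d$, we can take $|r-p|$ arbitrarily close to $d/2$. Hence
\begin{equation}
\label{eq:lip}
|\nu\cdot(v-u)|\le4|q-p|/d.
\end{equation}
Now suppose that $(p,u)$ and $(p,u')$ both lie in $\Gamma$. Apply (\ref{eq:lip}) to each, and let $q$ tend to $p$ along a chord. We find that $\nu\cdot(u-u')=0$, and two different chords give $u=u'$. So $\Gamma$ is the graph of a function $F$ on $\Omega$, which is continuous because $\Gamma$ is compact. It follows that $\max_{x\in X_j}|F_j(x)-F(x)|\to0$. Also, (\ref{eq:sandwich}) now says that along every chord the normal component of $F$ is an affine function.

Let $V$ be the vector space of all continuous fields on $\Omega$ with this last property. It contains the eight-dimensional space of fields
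\begin{equation}
\label{eq:field}
x\mapsto Ax+b+(c\cdot x)x,\qquad A\in\R^{2\times2},\quad b,c\in\R^2,
\end{equation}
because $\nu\cdot x$ is constant on a chord with normal $\nu$. We show that it contains nothing else. If a field in $V$ vanishes at two points of a chord, its normal component vanishes along the chord. So the field vanishes wherever two such chords meet. Suppose that it vanishes at the vertices and centroid of a triangle inside $\Omega$. By Lemma \ref{LEM:Arithmetic}, transferred by an affine map, it vanishes on a dense subset of the triangle, and hence on all of it. Every point of $\Omega$ lies on two chords through the interior of the triangle, so the field is zero. Thus $\dim V\le8$, and $F$ has the form (\ref{eq:field}).

With these $A$, $b$ and $c$, put
\[
S_j(x)=\frac{x-\lambda_j(Ax+b)}{1+\lambda_j\,c\cdot x}=x-\lambda_jF(x)+O(\lambda_j^2),
\]
where $F$ is extended to the plane by (\ref{eq:field}) and the estimate is uniform on bounded sets. For large $j$, the map $S_j$ has positive denominator on $g_j(X_j)$ and preserves orientations there. Moreover,
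\[
S_j(g_j(x))-x=\lambda_j\left(F_j(x)-F(x)\right)+O(\lambda_j^2)=o(\lambda_j)
\]
uniformly for $x\in X_j$. This contradicts the choice of $X_j$ and $g_j$.
\end{proof}

Call $Y\subseteq\R$ {\em $\rho$-porous\/} if every bounded interval $I$ of positive length contains an open interval of length $\rho|I|$ that misses $Y$. We use a standard example of a large porous set.

\begin{lemma}
\label{LEM:Porous}
Let $0<\rho\le1/32$. For every $h$ there is a set $K\subseteq\{0,\ldots,2^h-1\}$ with $|K|\ge(2^h)^{1-16\rho}$ from which every selection is $\rho$-porous.
\end{lemma}

\begin{proof}
Let $r$ be the largest integer with $2^{-r-2}\ge\rho$. Let $K$ consist of the integers in $[0,2^h)$ whose binary expansions do not contain $r$ consecutive ones. For uniformly random digits, the events that a given block of $r$ digits is not all ones are decreasing. Harris's inequality \cite{Harris} says that decreasing events are positively correlated, so
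\[
|K|\ge2^h(1-2^{-r})^h\ge(2^h)^{1-2^{1-r}}\ge(2^h)^{1-16\rho}.
\]

Let $Y$ be a selection from $K$, and let $I$ be an interval. Suppose first that $2^{j+1}\le|I|<2^{j+2}$ with $j\ge r$. Then $I$ contains an interval $[a2^j,(a+1)2^j)$ with $a\in\Z$. The final part of this interval, of length $2^{j-r}>\rho|I|$, contains no integer of $K$ and hence no point of $Y$. Otherwise $|I|<2^{r+1}$. Since points of $Y$ are at least $3/4$ apart, they cut $I$ into at most $\frac43|I|+2\le2^{r+2}$ pieces. One of these has length at least $\rho|I|$.
\end{proof}

\begin{theorem}
\label{THM:Random}
There are absolute constants $c,C>0$ such that, with probability tending to $1$ as $k\to\infty$, the random pattern $B=U_k$ satisfies
\[
\frac{c}{k\log k}\le\eta^-(B)\le\eta^+(B)\le\frac{C\log k}{k}.
\]
\end{theorem}

\begin{proof}
Given two points $p$ and $q$, a uniform point $r$ has $|[p,q,r]|\le t$ with probability $O(t/|p-q|)$. The mean of $1/|p-q|$ is finite. So with probability tending to $1$, every triple of $B$ has $|[p,q,r]|>k^{-4}$. The first inequality follows from (\ref{eq:robust}) and Proposition \ref{PROP:Upper}.

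For the last inequality, take $\tau$, $\lambda_0$ and $C_0$ from Lemma \ref{LEM:Halving}. That lemma remains true if $\tau$ is decreased, so we assume $\tau\le R/100$. Cover $\Omega$ by the interiors of finitely many triangles of diameter at most $\lambda_0$, with rational vertices in the interior of $\Delta$. By compactness there is an $\varepsilon>0$ such that each point of $\Omega$ lies in one of the triangles, at distance at least $\varepsilon$ from its boundary. Lemmas \ref{LEM:Arithmetic} and \ref{LEM:Forcing} provide a finite family of discs, which does not depend on $k$. With probability tending to $1$, the pattern $B$ meets all of them.

Open rectangles form a family of finite VC-dimension. By the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW}, there is a constant $C_1$ such that, with probability tending to $1$, the set $B$ meets every open rectangle in the unit square of area at least $C_1\log k/k$. Then $X=B\cap\Omega$ is $(\tau,\delta)$-rich with $\delta=C_1\log k/(\tau k)$. Assume that both events hold and that $k$ is large.

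Let $f\colon B\to\R^2$ preserve orientations. By Lemma \ref{LEM:Forcing}, on $X$ we can write $f=T\circ g$, where $g$ preserves orientations and has displacement at most $\lambda_0$, and $T$ is a projective map whose denominator is positive on $g(X)$. If $S$ is supplied by Lemma \ref{LEM:Halving}, we may replace $g$ by $S\circ g$ and $T$ by $T\circ S^{-1}$. The new denominator, evaluated at $S(g(x))$, is the quotient of the denominators of $T$ and $S$ at $g(x)$, so it is still positive. After finitely many such steps the displacement of $g$ is at most $\lambda=C_0\delta$.

By richness, $X$ meets every half-plane $\{z:\nu\cdot(z-o)\ge3R/5\}$ with $|\nu|=1$. Since $\lambda\le R/10$, the convex hull of $g(X)$ contains the disc of radius $R/2$ about $o$. The denominator $w$ of $T$ is therefore positive on that disc. Write the height $\psi$ of $T$ as in (\ref{eq:height}); then $|\nabla w|\le2/R$. After an invertible affine change of the heights, we may assume that
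\[
\psi(z)=\frac{\nu\cdot(z-o)}{w(z)},\qquad|\nu|=1.
\]
On the disc $\Omega'$ of radius $R/4$ about $o$ we have $\frac12\le w\le\frac32$, and hence $|\nabla\psi|\le4$.

On the segment $\{o+s\nu:|s|\le R/8\}$, the function $\psi$ takes every value in $I=[-R/12,R/12]$. Fix $y\in I$. The level set $\psi=y$ lies along a line through a point of this segment. Take a $\tau\times\delta$ rectangle with a long side on that line, the midpoint of the side being that point. It contains some $x\in X$. The point $g(x)$ lies in $\Omega'$, within distance $\delta+\lambda$ of a point of $\Omega'$ on the line. So the height $\psi(g(x))$ of $f(x)$ is within $4(\delta+\lambda)$ of $y$.

It follows that every open subinterval of $I$ of length $10(\delta+\lambda)$ contains a height of $f(B)$. Thus no copy of $B$ has a $\rho$-porous set of heights, where
\[
\rho=\frac{60(\delta+\lambda)}{R}=O\left(\frac{\log k}{k}\right).
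\]
Subsets of a $\rho$-porous set are $\rho$-porous, so the sets of Lemma \ref{LEM:Porous} exclude $B$. Proposition \ref{PROP:Lower} gives $\eta^+(B)\le32\rho$.
\end{proof}

\section{Patterns with the Erd\H{o}s--Hajnal property}
\label{SEC:EH}

We turn to patterns for which the trivial lower bound is nearly right. For $i\ge1$ let
\[
\Lambda_i=\{(x,y):x>0,\ |y/x-i|<1/2\}.
\]
A {\em $0$-tree\/} is a single point. An {\em $i$-tree\/} is a union $Y\cup Z$ of two $(i-1)$-trees such that $z-y\in\Lambda_i$ for all $y\in Y$ and $z\in Z$. Two translates of an $(i-1)$-tree, far apart in the direction $(1,i)$, form an $i$-tree. This is a version of the Erd\H{o}s--Szekeres construction \cite{ES}, and of the twin construction of \cite{KS}.

Let $p$, $q$, $r$ be points of an $h$-tree, in order from left to right. The pairs $\{p,q\}$ and $\{q,r\}$ are separated at different levels of the recursion. So the two segments have different slopes, and the levels determine which slope is greater. Hence, for $h\ge2$, all $h$-trees are patterns with the same order type. We denote one of them by $D_h$. Along a convex or concave chain the levels are strictly monotone, so such a chain has at most $h+1$ points. Thus $D_h$ has $2^h$ points, of which at most $2h$ are in convex position. As observed in \cite{KS}, a pattern with the Erd\H{o}s--Hajnal property must therefore have a copy in $D_h$ for some $h$.

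\begin{theorem}
\label{THM:EH}
If $D_h$ contains a copy of $B$, then $\ex(N,B)=O_h(N\log^hN)$. In particular, every pattern $B$ with the Erd\H{o}s--Hajnal property satisfies
\[
N\le\ex(N,B)\le N(\log N)^{O(1)}.
\]
\end{theorem}

\begin{proof}
Put $A_0=(h+1)(2h+3)$ and $A=2A_0+1$. We prove by induction on $i\le h$ that a subset $X$ of a $2^j\times2^j$ grid with no $i$-tree has at most $(A(j+1))^i2^j$ points. For $i=0$ the set is empty.

Let $i\ge1$ and write $W=(A(j+1))^{i-1}$. As long as the remaining points of $X$ contain an $(i-1)$-tree, select a minimal dyadic square in which they contain one, and delete all remaining points in that square. No square is selected twice. A selected square of side $2^l$ loses at most $2W2^l$ points. This is clear for $l=0$, and otherwise it follows by applying the induction hypothesis to the four quarters. At the end at most $W2^j$ points remain.

Fix $l$, and index the dyadic squares of side $2^l$ by pairs $(a,b)$ with $0\le a,b<2^{j-l}$. Group them according to the value of $b-ia$. There are at most $(i+1)2^{j-l}$ groups. Suppose that two squares in one group have first indices differing by $t\ge2i+3$. The vector from a point of the left square to a point of the right square has the form $2^l(t+\xi,\,it+\zeta)$ with $|\xi|,|\zeta|<1$. Its slope differs from $i$ by less than $(i+1)/(t-1)\le1/2$, so it lies in $\Lambda_i$. If both squares had been selected, their two $(i-1)$-trees would form an $i$-tree in $X$.

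Each group therefore contains at most $2i+3$ selected squares, and at most $A_02^{j-l}$ squares of side $2^l$ are selected. Summing over $l$, we obtain
\[
|X|\le(j+1)\cdot2A_0W2^j+W2^j\le A(j+1)W2^j.
\]
This completes the induction. A $B$-free set contains no $h$-tree, so the theorem follows.
\end{proof}

\section{Conclusions}

Order types do not share the uniformity that the Marcus--Tardos theorem gives to permutations. For every $\varepsilon>0$ there is a pattern $B$ such that, for all large $n$,
\[
\ex(n,B)\ge n^{2-\varepsilon},\qquad\E L_B(U_n)\ge n^{1-\varepsilon},\qquad p_n(B)\ge n^{-\varepsilon n},
\]
and a sufficiently large random pattern has all three properties with high probability. The elementary bound of Proposition \ref{PROP:Upper} has the right order on the logarithmic scale, both for the worst patterns and for typical ones.

Several finer questions remain. We have not shown that $\alpha_n$, $\beta_n$ and $\gamma_n$ converge for every pattern. The two bounds in Theorem \ref{THM:Random} differ by a factor of order $\log^2k$, and we have not determined the true order between them. Nor do we know whether the logarithms in Theorem \ref{THM:EH} are needed.

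The most interesting problem may be to describe the patterns with $\ex(N,B)=N^{1+o(1)}$. Theorem \ref{THM:EH} gives a sufficient condition, and Proposition \ref{PROP:Lower} gives an obstruction: such a pattern cannot be excluded by sets of heights of polynomial size. We do not know whether this is the only obstruction.

\end{document}
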